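\documentclass[prl]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Unequal fermion-antifermion conversion rates in the field of a rotating source}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gravity converts a massive Majorana fermion $f$ into $\bar f$ by reversing its helicity. In the Born approximation the cross sections for $f\to\bar f$ and $\bar f\to f$ are equal. We show that the equality fails beyond this approximation if the source rotates. At long wavelengths the integrated cross sections differ by $8\pi\xi G^2MEm^2\,\bm J\cdot\hat{\bm k}/k^2$, where $M$ and $\bm J$ are the mass and angular momentum of the source. We find $\xi=1$ for every subextremal Kerr black hole and $\xi>0$ for every fluid star in slow rigid rotation. At short wavelengths we obtain the asymmetry of a weakly deflected beam, which does not depend on the structure of the source. A spinning body that moves along its axis through a symmetric gas therefore generates lepton number, \emph{with no decay and no second particle species}.
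\end{abstract}

\pacs{04.62.+v, 11.30.Fs, 95.30.Sf}
\maketitle

A process that violates fermion number can leave an excess of matter only if it runs faster in one direction than in the other \cite{sakharov}. Papini \cite{papini} asked whether gravity supplies such a process. Working to first order in the Lense-Thirring field, he obtained equal cross sections for $f\to\bar f$ and $\bar f\to f$. An excess then required the further assumption that $\bar f$ turns into a lighter antiparticle.

For Majorana particles these reactions are helicity flips \cite{papini07}. Gravitational helicity flips have been calculated in the Born approximation \cite{born}, from classical spin transport \cite{transport}, by partial waves for a non-rotating black hole \cite{ddl}, and in plane-wave spacetimes \cite{senikoglu}. Rotation is known to distinguish the two helicities of a massless wave \cite{massless}, but a massless fermion does not flip. A neutrino asymmetry near Kerr black holes has also been inferred from a local splitting of energy levels \cite{mukh}. We know of no calculation of a difference between the two conversion cross sections in a stationary field.

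Here we show that a rotating source makes them different. The main results are Eqs.~(\ref{diff}) and (\ref{total}) for long wavelengths and Eq.~(\ref{short}) for short wavelengths. We set $\hbar=c=1$ and keep only gravitational interactions.

The meaning of the reaction must be settled first. For a Dirac field the current $\bar\Psi\gamma^\mu\Psi$ is conserved in any metric, and a stationary metric also conserves frequency. A solution of frequency $E$ therefore cannot scatter into one of frequency $-E$. The amplitude used in \cite{papini} is a pointwise product of two such waves. It oscillates as $e^{2iEt}$ and is not an $S$-matrix element. A Majorana field has no conserved charge. Its states of helicity $h=-1$ and $h=+1$ are the ones called $f$ and $\bar f$, and for relativistic neutrinos a flip changes the lepton number $L$ by two units. Since a Dirac field is a pair of degenerate Majorana fields, the flip amplitudes follow from the positive-frequency solutions of the Dirac equation.

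To first order in $\bm J=J\hat{\bm z}$ and to all orders in $G$, a rotating star or black hole has the metric \cite{hartle}
\begin{equation}\label{metric}
ds^2=V^2dt^2-W^2(d\bm x-\bm K\,dt)^2,\qquad \bm K=\omega\,\hat{\bm z}\times\bm x ,
\end{equation}
where $V$, $W$ and $\omega$ depend on $\rho=|\bm x|$. The areal radius is $r=W\rho$. Outside the source
\begin{equation}\label{ext}
V=\frac{1-GM/2\rho}{1+GM/2\rho},\qquad W=\Big(1+\frac{GM}{2\rho}\Big)^2,\qquad \omega=\frac{2GJ}{r^3}.
\end{equation}
With $F=V/W$, the Dirac equation for $\psi=W^{3/2}\Psi$ is $i\partial_t\psi=(H_0+H_J)\psi$, where \cite{ost}
\begin{equation}\label{H}
H_0=\beta mV+F^{1/2}\,\bm\alpha\cdot\bm p\,F^{1/2},\qquad
H_J=\bm K\cdot\bm p+\tfrac14\bm\Sigma\cdot(\nabla\times\bm K)=\omega j_z+\tfrac14\rho\,\omega'\,\Sigma_\perp .
\end{equation}
Here $j_z$ is the total angular momentum of the particle about the axis, $\Sigma_\perp=\Sigma_z-\hat x_z\,\bm\Sigma\cdot\hat{\bm x}$, and a prime on a radial function means $d/d\rho$.

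Let a particle of mass $m$, energy $E$ and speed $v=k/E$ scatter from $\bm k$ to $\bm k'$ through the angle $\theta$, and let $D=d\sigma_{f\to\bar f}-d\sigma_{\bar f\to f}$. Parity gives $D(-\bm k,-\bm k',\bm J)=-D(\bm k,\bm k',\bm J)$. Hence $D$ vanishes for $J=0$, and its linear term is a combination of $\bm J\cdot(\bm k\pm\bm k')$. Time reversal maps the retarded Green function for $\bm J$ to the adjoint of that for $-\bm J$, with or without a horizon. This gives $D(\bm k,\bm k',\bm J)=-D(-\bm k',-\bm k,-\bm J)$, which excludes the plus sign. To first order in $J$ the asymmetry is therefore
\begin{equation}\label{A}
{\cal A}\equiv\frac{d\sigma_{f\to\bar f}-d\sigma_{\bar f\to f}}{d\sigma_{f\to\bar f}+d\sigma_{\bar f\to f}}
=\zeta(E,\theta)\,\frac{v}{M}\,\bm J\cdot(\bm k-\bm k'),
\end{equation}
and there is one function $\zeta$ to determine.

We write $d\sigma/d\Omega=(E/2\pi)^2|{\cal T}|^2$ and use the spinors $u=(\sqrt{E+m}\,\chi,\;h\sqrt{E-m}\,\chi)/\sqrt{2E}$, with $\bm\sigma\cdot\hat{\bm k}\,\chi=h\chi$. For opposite initial and final helicities,
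\begin{equation}\label{bil}
u'^\dagger\beta u=\chi'^\dagger\chi,\qquad u'^\dagger u=\frac mE\chi'^\dagger\chi,\qquad
u'^\dagger\bm\Sigma u=\frac mE\chi'^\dagger\bm\sigma\chi,\qquad |\chi'^\dagger\chi|=\sin\frac\theta2 .
\end{equation}
Put $\bm q=\bm k'-\bm k$. For any vector $\bm A$ the matrix
$(\bm\sigma\cdot\bm k')(\bm\sigma\cdot\bm A)+(\bm\sigma\cdot\bm A)(\bm\sigma\cdot\bm k)
=\bm A\cdot(\bm k+\bm k')+i\bm\sigma\cdot(\bm q\times\bm A)$
has no flip element.

In a weak field $V=1+\phi$ and $F=1+2\phi$. Denoting Fourier transforms by a tilde, we obtain the Born amplitude
\begin{equation}\label{born}
{\cal T}_B=u'^\dagger\Big[\tilde\phi\,(2E-\beta m)+\tfrac12\tilde{\bm K}\cdot(\bm k+\bm k')
+\tfrac i4\bm\Sigma\cdot(\bm q\times\tilde{\bm K})\Big]u
=m\Big[\tilde\phi+\frac{\tilde{\bm K}\cdot(\bm k+\bm k')}{4E}\Big]\chi'^\dagger\chi .
\end{equation}
Its modulus is independent of $h$, so $\zeta=0$ at this order for every source. This equality depends on the precise ratio of the spin and orbital terms in $H_J$. We now show that the static field upsets that ratio.

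Let $R$ be the radius of the star, or $GM$ for a black hole. We first take the limit $ER\to0$ with the source, $v$ and $\theta$ fixed. The Coulomb parameters
\begin{equation}\label{eta}
\eta=\frac{GM(2E^2-m^2)}{k},\qquad \eta'=\frac{GMEm}{k}
\end{equation}
then tend to zero. To first order in $J$,
\begin{equation}\label{two}
{\cal T}={\cal T}_0+\int d^3x\;\psi_{\rm out}^\dagger H_J\,\psi_{\rm in},
\end{equation}
where ${\cal T}_0$, $\psi_{\rm in}$ and $\psi_{\rm out}$ are the exact amplitude and scattering states of $H_0$. The amplitude ${\cal T}_0$ approaches its Born value, which grows as $GM/E$, while the region $\rho\sim R$ contributes only $O(R^2)$ to it.

We evaluate the integral by matching \cite{unruh}, dividing it at a radius $\ell$ with $R\ll\ell\ll1/E$. For $\rho>\ell$ the states may be replaced by plane waves and $\bm K$ by the dipole $2G\bm J\times\bm x/\rho^3$. In units of $GJ$ the errors are $O(R/\ell)$ and $O(\eta)$, up to logarithms. The outer integral is thus the Born integral for a point dipole with the ball $\rho<\ell$ removed. The removed part is the Fermi contact term
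\begin{equation}\label{fermi}
\tfrac14\,u'^\dagger\bm\Sigma u\cdot\oint_{\rho=\ell}\hat{\bm x}\times\bm K\,dS=\frac{4\pi}{3}GJ\;u'^\dagger\Sigma_zu .
\end{equation}

For $\rho<\ell$ we may drop $E$ and $m$ from the wave equation, with an error $O(E\ell)$. It becomes $\bm\alpha\cdot\bm p\,(F^{1/2}\psi)=0$, which can be solved however strong the field is. The solution that matches the plane wave is the constant $u$ plus decaying modes, the lowest of which is $\alpha_ru/\rho^2$ with $\alpha_r=\bm\alpha\cdot\hat{\bm x}$.

In a star, regularity excludes the decaying modes. At a horizon, $\rho=GM/2$, the state $\psi_{\rm in}$ must be ingoing ($\alpha_r=-1$) and $\psi_{\rm out}$ outgoing ($\alpha_r=+1$). These conditions also remove the horizon term from the Green identity that leads to (\ref{two}). Both cases are covered by
\begin{equation}\label{near}
\psi_{\rm in}=F^{-1/2}(1-\tau\alpha_r)u,\qquad \psi_{\rm out}=F^{-1/2}(1+\tau\alpha_r)u',
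\end{equation}
with $\tau=0$ for a star and $\tau=(GM/2\rho)^2$ for a black hole.

The matrix $\alpha_r$ commutes with $j_z$ and anticommutes with $\Sigma_\perp$. The angular averages of $\Sigma_\perp$ and $\alpha_r\Sigma_\perp$ are $\frac23\Sigma_z$ and zero. The inner integral is therefore $C\,u'^\dagger\Sigma_zu$, where
\begin{equation}\label{C}
C=2\pi\int\frac{\rho^2d\rho}{F}\Big[\omega(1-\tau^2)+\tfrac13\rho\,\omega'(1+\tau^2)\Big].
\end{equation}
The integrand falls as $\rho^{-2}$, so the upper limit can be sent to infinity. With $\ell=\sqrt{R/E}$ all the errors vanish in the limit. Adding the two regions, and using $\tilde\phi=-4\pi GM/q^2$ and $\tilde{\bm K}=-8\pi iG\bm J\times\bm q/q^2$ in (\ref{born}), we find
\begin{equation}\label{T}
{\cal T}=-\frac{4\pi Gm}{q^2}\Big[M-\frac iE\,\bm J\cdot(\bm k\times\bm k')\Big]\chi'^\dagger\chi
+2\pi\xi G\,\frac mE\,\chi'^\dagger\bm\sigma\cdot\bm J\chi,
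\qquad \xi=\frac{C}{2\pi GJ}-\frac23 .
\end{equation}
The static and rotational parts are each given here to leading order in $ER$. The last term is that of an extra interaction $2\pi\xi G\,\bm J\cdot\bm\Sigma\,\delta^3(\bm x)$.

For a star, $C=\frac{2\pi}{3}\int F^{-1}(\rho^3\omega)'d\rho$. Since $\rho^3\omega\to2GJ$ and $F\to1$ at infinity, integration by parts gives
\begin{equation}\label{star}
\xi=\frac{1}{3GJ}\int_0^\infty\rho^3\omega\,\frac{F'}{F^2}\,d\rho .
\end{equation}
Consider a perfect fluid with positive density, pressure $P\ge0$ and enclosed mass $M_r$. The field equations give
\[
\frac{d\ln V}{dr}=\frac{G(M_r+4\pi r^3P)}{r(r-2GM_r)}>0,\qquad
\frac{d\ln W}{d\ln\rho}=\sqrt{1-\frac{2GM_r}{r}}-1<0,
\]
so $F'>0$. For rigid rotation $\omega/J$ is positive and decreases outward \cite{hartle}. It follows that $\xi>0$ for every equation of state.

The source used in \cite{papini} is a uniform sphere with $GM\ll R$. In that case $F'/F^2\simeq2\phi'$. In the interior $\omega=GJ(5-3\rho^2/R^2)/R^3$ and $\phi'=GM\rho/R^3$, and we get $\xi=\frac23(\frac47+2)GM/R=12GM/7R$.

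For a black hole put $\rho=\frac12GMe^y$. Then $\tau=e^{-2y}$, $r=GM(1+\cosh y)$ and $d\rho/F=r^2dy/(GM\sinh y)$. Equation (\ref{C}) becomes
\begin{equation}\label{bh}
C=2\pi GJ\int_0^\infty\frac{1+2\cosh y}{(1+\cosh y)^2}\,dy=2\pi GJ\Big(2-\frac13\Big),
\qquad\text{so that}\quad \xi=1 .
\end{equation}

The cross sections now follow from (\ref{T}). From $\chi'\chi'^\dagger=\frac12(1-h\bm\sigma\cdot\hat{\bm k}')$ we have
${\rm Re}\,(\chi^\dagger\chi'\,\chi'^\dagger\bm\sigma\cdot\bm J\chi)=\frac h2\,\bm J\cdot(\hat{\bm k}-\hat{\bm k}')$.
The interference between the Newtonian and contact terms is thus odd in $h$, and
\begin{equation}\label{diff}
\frac{d\sigma_{f\to\bar f}}{d\Omega}-\frac{d\sigma_{\bar f\to f}}{d\Omega}
=\xi\,\frac{G^2MEm^2}{k^2}\,\frac{\bm J\cdot(\hat{\bm k}-\hat{\bm k}')}{\sin^2(\theta/2)} .
\end{equation}
Each cross section is $\eta'^2/[4k^2\sin^2(\theta/2)]$ to leading order, so $\zeta=2\xi$. Their common logarithmic divergence at small angles cancels in the difference. The azimuthal average of $\hat{\bm k}-\hat{\bm k}'$ is $2\hat{\bm k}\sin^2(\theta/2)$, which gives
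\begin{equation}\label{total}
\sigma_{f\to\bar f}-\sigma_{\bar f\to f}=8\pi\xi\,\frac{G^2MEm^2}{k^2}\,\bm J\cdot\hat{\bm k}.
\end{equation}

To treat rapid rotation and short wavelengths we use the separated Dirac equation in the Kerr metric \cite{chandra}, in the form given in \cite{dd}. Let $a=J/M$, $j_z=\mu$, $\Delta=r^2-2GMr+a^2$ and $Q=(r^2+a^2)E-a\mu$. The radial and angular equations are
\begin{equation}\label{rad}
\sqrt\Delta\,\big(\partial_r\mp iQ/\Delta\big)R_\pm=(\lambda\pm imr)R_\mp,\qquad (\Lambda_0+a\Lambda_1)Y=\lambda Y,
\end{equation}
where $Y=(Y_+,Y_-)$ and
\begin{equation}\label{ang}
\Lambda_0=\begin{pmatrix}0&-\partial_\theta-\frac12\cot\theta-\mu\csc\theta\\
\partial_\theta+\frac12\cot\theta-\mu\csc\theta&0\end{pmatrix},\qquad
\Lambda_1=E\sigma_1\sin\theta+m\sigma_3\cos\theta .
\end{equation}
The eigenvalues of $\Lambda_0$ are $\kappa=\pm n$, with $n=j+\frac12$ and orbital angular momentum $l=j\pm\frac12$.

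Expand the $S$ matrix in $GME$ at fixed $v$ and $a/GM$. The angular operator is linear in $a$, and for $r\gg GM$ the radial coefficients are power series in $GM/r$ and $a/r$. A non-polynomial dependence on $M$ and $a$ can therefore come only from the horizon condition. For $GM\ll r\ll1/E$ the radial solutions behave as $r^{\pm n}$, so this condition enters at order $(GME)^{2n}$. Through second order it affects only $n=1$, and only through the solution with $E=m=0$ and $\lambda=\pm1$ (compare \cite{love}). Substitution in (\ref{rad}) shows that the ingoing solution is
\begin{equation}\label{static}
(R_+,R_-)=\big(\lambda\sqrt\Delta,\;r-GM+2ia\mu\big)\exp\Big(ia\mu\int\frac{dr}{\Delta}\Big).
\end{equation}
The large-$r$ expansion of $R_+/R_-$ has coefficients that are polynomials in $GM$ and $a$. For $M=0$ the metric is flat and (\ref{static}) describes a constant spinor, so $S-1$ has no terms free of $M$. Only terms proportional to $GM$, $(GM)^2$ and $aGM=GJ$ remain, and all of them are contained in (\ref{two}). Hence (\ref{diff}) and (\ref{total}) hold with $\xi=1$ for every $|a|<GM$.

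We next allow any wavelength and return to first order in $J$. By (\ref{A}) it is enough to take $\bm k$ along the axis, as in \cite{papini}. We choose $h=+1$, so that $\mu=\frac12$. The other helicity follows from $J\to-J$.

At large $r$, $Y_\pm$ are the amplitudes for spin along $\pm\hat{\bm x}$. On the outgoing wave they are helicity amplitudes. On the incoming wave they become helicity amplitudes after the parity map $Y_\pm(\theta)\to Y_\mp(\pi-\theta)$, which commutes with $\Lambda_0+a\Lambda_1$. The $S$ matrix is therefore diagonal in the eigenbasis of this operator. We call its eigenvalues $s_\kappa=e^{2i\delta_\kappa}$.

In terms of Wigner functions, the eigenfunctions of $\Lambda_0$ are $Y^\kappa=\sqrt{n/4\pi}\,\big(d^j_{1/2,1/2},\;{\rm sgn}\,\kappa\;d^j_{1/2,-1/2}\big)$. The only off-diagonal elements of $Z=\sigma_3\cos\theta$ connect $\pm n$ with $\mp(n+1)$, and they equal $c_n=\sqrt{n(n+1)}/(2n+1)$. From (\ref{ang}), $\Lambda_1=mZ-E\{\Lambda_0,Z\}$, in agreement with the recurrence of \cite{dg}. First-order perturbation of the eigenvectors then gives
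\begin{equation}\label{off}
S_{\kappa'\kappa}=a\,[m-E(\kappa+\kappa')]\,Z_{\kappa'\kappa}\,\frac{s_{\kappa'}-s_\kappa}{\kappa'-\kappa},\qquad\kappa'\ne\kappa .
\end{equation}
The flip amplitude is $(2\pi/ik)\sum Y_-^{\kappa'}(\theta)S_{\kappa'\kappa}Y_+^\kappa(0)$. It follows that
\begin{equation}\label{pw}
\frac{d\sigma_{\bar f\to f}}{d\Omega}=\frac1{4k^2}\Big|\sum_{n\ge1}nB_n\,d^j_{1/2,-1/2}(\theta)\Big|^2,\qquad
B_n=s_n-s_{-n}+\frac an\big(c_n^2X_n-c_{n-1}^2X_{n-1}\big),
\end{equation}
where $c_0=0$ and
\[
X_n=(E+m)(s_n-s_{-n-1})+(E-m)(s_{n+1}-s_{-n}).
\]
This expression is exact in $GME$.

A partial wave with impact parameter $b=n/k\gg R$ does not reach the source. Apart from exponentially small terms it sees only (\ref{ext}), so (\ref{pw}) applies to it for stars as well. Its phase is real and has an expansion in $GM/b$, that is, in $\eta/n$ at fixed $v$.

The leading term is the diagonal element of the weak-field perturbation. The free radial functions are $P_\pm=\sqrt{E\pm m}\;k\rho\,j_{l_\pm}(k\rho)$, with $l_\pm(l_\pm+1)=\kappa(\kappa\pm1)$. In the upper and lower components $\Sigma_\perp$ has the averages $\mp2\kappa/(4\kappa^2-1)$. Thus
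\[
k\delta_\kappa=-\int_0^\infty d\rho\,\Big[\Big(2E\phi+\frac\omega2\Big)(P_+^2+P_-^2)
-\Big(m\phi+\frac{\kappa\rho\,\omega'}{2(4\kappa^2-1)}\Big)(P_+^2-P_-^2)\Big],
\]
with $\phi=-GM/\rho$ and $\omega=2GJ/\rho^3$. We use $\int_0^\infty j_l^2\,dx/x=1/[2l(l+1)]$ and $\int_0^{x_0}xj_l^2\,dx\simeq\frac12[\ln2x_0-\psi_\Gamma(l+1)]$ for large $x_0$, where $\psi_\Gamma$ is the digamma function. Dropping the common Coulomb phase, we obtain for $n\ge2$
\begin{equation}\label{phase}
2\delta_\kappa=-\eta\,[\psi_\Gamma(n)+\psi_\Gamma(n+1)]-\frac{\eta'}{\kappa}-\frac{2GJk\,(4E\kappa-m)}{\kappa(4\kappa^2-1)} .
\end{equation}

As a check, expand $B_n$ to first order in $G$. Since $m\eta-E\eta'=GMmk$, we have $c_n^2X_n=2iGMmk/(2n+1)$. For $n\ge2$ the last term of $B_n$ then cancels the term $4iGJkm/[n(4n^2-1)]$ in $s_n-s_{-n}$, as (\ref{born}) requires on the axis. If (\ref{phase}) is continued to $n=1$, a remainder $2iGJkm$ is left in $B_1$. This remainder reproduces (\ref{total}) with the value $\xi=1$ derived in (\ref{bh}).

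Now take a beam of short wavelength that is confined to weakly deflected rays, $1\ll\eta\ll n$, with $0<v<1$ fixed. The Coulomb phase must be kept to all orders. Equation (\ref{phase}) gives
\[
s_n-s_{-n}\simeq n^{-2i\eta}\Big[-\frac{2i\eta'}{n}+\frac{GJk}{n^3}(im-4E\eta')\Big],\qquad
X_n\simeq4iGMmk\,n^{-1-2i\eta}.
\]
The last term of $B_n$ becomes $(a/4n)\,dX_n/dn=GJkm\,(2\eta-i)\,n^{-3-2i\eta}$. Using $m\eta-2E\eta'=-GMm^3/k$, we find to first order in $J$
\begin{equation}\label{B}
B_n\simeq-\frac{2i\eta'}{n}\exp\Big(-2i\eta\ln n-\frac{ig}{n^2}\Big),\qquad g=GJm^2v .
\end{equation}

The effect on the cross section will be of relative order $g/\eta n^2$. We must therefore verify that higher orders in $\eta/n$ do not change $|B_n|$ by as much. Write $s_{\pm n}=e^{i\Phi_n\pm i\Theta_n}$. If $\Theta$ and $d\Phi/dn$ are held constant, then $s_n-s_{-n}$ is a real multiple of $ie^{i\Phi_n}$ and $X_n-X_{n-1}$ is a real multiple of $e^{i\Phi_n}$, for any deflection angle. The two terms of $B_n$ are then in quadrature.

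Hence $|B_n|$ can depend on $J$ only through the variation of $\Theta$, $d\Phi/dn$ and $c_n$ with $n$, or through the $J$ term of $\Theta$. Each of these effects is at most of relative order $g/\eta n^2$. Their leading parts are the terms $\pm iGJkm/n^3$ that cancelled in (\ref{B}), and what remains is smaller by at least a factor $\eta/n$.

The sum (\ref{pw}) can now be evaluated by stationary phase \cite{fw}. The scattering angle and the cross section are
\[
\theta=-\frac{d\arg B_n}{dn}=\frac{2\eta}{n}\Big(1-\frac{g}{\eta n^2}\Big),\qquad
d\sigma_{\bar f\to f}=\frac{\pi n}{2k^2}|B_n|^2|dn|=\frac{2\pi\eta'^2}{k^2}\Big(1+\frac{2g}{\eta n^2}\Big)\frac{d\theta}{\theta}.
\]
The reaction $f\to\bar f$ has the opposite sign of $g$. At the angle $\theta=2\eta/kb$ we therefore have
\begin{equation}\label{short}
{\cal A}=-\frac{2J}{MEb^2}\,\frac{1-v^2}{1+v^2},\qquad\text{that is,}\qquad \zeta=-\frac{1}{\eta^2}\,\frac{1-v^2}{1+v^2},
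\end{equation}
with relative corrections of order $\theta$ and $1/\eta$. Through (\ref{A}), this value of $\zeta$ applies to any direction of $\bm J$.

\emph{Summary and discussion}. The two conversion rates of a rotating source agree in the Born approximation, but they differ in both limits studied here. At long wavelengths the static field enhances the spin-spin contact coupling. For a black hole it becomes $5/2$ times the Fermi value (\ref{fermi}), and the excess interferes with the Newtonian amplitude. At short wavelengths the two helicities reach a given angle from slightly different impact parameters. For black holes, Eq.~(\ref{pw}) also covers $GME\sim1$ to first order in $J$, but we have not evaluated it there.

Both cross sections are proportional to $m^2$, but their long-wavelength asymmetry is not suppressed by the mass. For axial incidence on a black hole it is ${\cal A}=4aEv^2\sin^2(\theta/2)$. Relativistic neutrinos of $1$~eV have $GME\simeq0.01$ for $M\simeq3\times10^{21}$~g. If the hole rotates rapidly, the backward asymmetry is then about $4\%$. By contrast, (\ref{short}) is extremely small for stellar masses.

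An isotropic flux acquires no net lepton number, because (\ref{total}) is odd in $\hat{\bm k}$. Motion of the source removes the isotropy. Let it move with a small velocity $\bm w$ through a gas at temperature $T\ll1/R$ that contains equal numbers of $f$ and $\bar f$. In its rest frame both helicities have the Fermi distribution $n_F(E+\bm w\cdot\bm k)$. The scattering is a one-body process, so no blocking factors appear. To first order in $\bm w$ the conversions change $L=N_f-N_{\bar f}$ at the rate
\begin{equation}\label{rate}
\frac{dL}{dt}=-2\int\frac{d^3k}{(2\pi)^3}\,v\,n_F\,(\sigma_{f\to\bar f}-\sigma_{\bar f\to f})
=-\frac{8\xi}{3\pi}\,G^2Mm^2\,\bm J\cdot\bm w\int_0^\infty k^2\,\frac{dn_F}{dE}\,dk .
\end{equation}
For $T\gg m$ the last integral is $-\pi^2T^2/6$, and
\begin{equation}\label{rate2}
\frac{dL}{dt}=\frac{4\pi}{9}\,\xi\,G^2Mm^2T^2\;\bm J\cdot\bm w .
\end{equation}
\emph{Conversions by a body that moves parallel to its spin produce more fermions than antifermions.} The conditions of \cite{sakharov} are met by the Majorana mass, by the $CP$-odd quantity $\bm J\cdot\bm w$, and by the motion relative to the gas. The decay assumed in \cite{papini} is not needed.

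For a black hole, helicity-dependent capture and emission \cite{emission} add to (\ref{rate}) and can exceed it. A population of sources gives a net effect only if spins and velocities are correlated, and we do not claim to explain the observed baryon asymmetry. For Dirac neutrinos the same cross sections describe transitions between active and sterile states, with the total lepton number conserved.

The mechanism differs from that of \cite{mukh}. The level splitting used there is a component of the spin connection, which depends on the tetrad and is absent from (\ref{H}). Our results are statements about the $S$ matrix. Finally, the coefficient $C$ also governs the hyperfine splitting of $s$-wave Dirac bound states. Hyperfine splittings in the Kerr metric have been studied numerically in \cite{dd} and analytically in \cite{hyper}. Equations (\ref{T}) and (\ref{total}) show that the departure of $C$ from the Fermi value is what makes the long-wavelength conversion rates unequal.

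\end{document}
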